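# Scalar Waves in a Wormhole Topology: Convergence of Multiple Scattering and Instability from Closed Timelike Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiple scattering series for monochromatic scalar waves in a flat wormhole of dimension $n+1$, $n\ge2$, is shown to converge for every real frequency and every time lag, provided the distance between the mouths exceeds a fixed multiple of their radius. For arbitrary distance, the exact high frequency rate of convergence is found, and a rearranged series converges at the remaining real frequencies. Complex frequencies detect causality violation. A static wormhole, flat or not, carries an exponentially growing mode of finite energy if and only if it contains a closed timelike curve.

## I. Introduction

Two questions about scalar waves in wormhole spacetimes are treated in this paper. One is whether the multiple scattering series of the flat wormhole converges. The other is whether closed timelike curves (CTCs) leave a trace in the monochromatic solutions.

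Buğdaycı [1] constructed the series in 2+1 and 3+1 dimensions for mouths of radius $a$, distance $d$ and time lag $\tau$. Its convergence was checked numerically in examples but not proved. Since $\tau$ enters only through $e^{i\omega\tau}$, it was suggested there that CTCs have no significant effect on scalar waves.

A geometrical optics argument for convergence, based on the defocusing of rays by the throat, appears in [2,3]. Friedman and Morris [3] proved existence of solutions with data at past null infinity on static wormholes, for almost all lags. They proved uniqueness among solutions that decay in time, and stronger uniqueness theorems were expected [3,4].

More is known for ordinary obstacles. Balabane [5] proved convergence for sound-soft bodies under a separation condition that grows with the frequency. The ratio of the leading high frequency terms of successive orders was found for convex sound-soft bodies in [6], and the individual sound-hard orders were studied in [7]. The same ratio governs the resonances of two convex obstacles [8]. The wormhole couples the soft and hard problems, and the estimates below are uniform in frequency, lag and distance together. I know of no earlier convergence criterion that is independent of the frequency.

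Growing modes in the presence of CTCs have been studied in axially symmetric examples [9–11], and a link between the two was conjectured in [10,11]. Here an exact equivalence is proved for static wormholes, with no spatial symmetry.

The convergence proof rests on the convexity of the phase of one scattering, written in transverse momenta. This is combined with a perturbation argument of Keller–Liverani type [12] and a splitting of long operator products as in [13]. The instability proof uses positive solutions on a covering space, in the spirit of [14].

Section II sets up the problem. Section III proves convergence, and section IV treats CTCs. Section V contains concluding remarks. Two calculations are deferred to the appendices.

## II. Flat wormhole

Let $n\ge2$, $m=n-1$ and $L=d-2a>0$. For $x=(x_1,x')\in\mathbb R\times\mathbb R^m$ put $\bar x=(-x_1,x')$ and $Rx=(d,0)+\bar x$. The mouths are $\Sigma=\{|x|=a\}$ and $R\Sigma$. Their interiors are removed, and $(t+\tau,x)$ is identified with $(t,Rx)$ for $x\in\Sigma$.

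A wave $e^{-i\omega t}\Psi$ satisfies $\Delta\Psi+\omega^2\Psi=0$ and the wormhole conditions
$$\Psi=\zeta\,\Psi\circ R,\qquad \partial_r\Psi=-\zeta\,\partial_r(\Psi\circ R)\quad\text{on }\Sigma,\qquad \zeta=e^{i\omega\tau}.\tag{1}$$
We take $\omega>0$ or $\operatorname{Im}\omega>0$. Negative frequencies follow by conjugation. Outgoing waves have radial parts $r^{1-n/2}H_\nu(\omega r)$, where $H_\nu=H^{(1)}_\nu$, $\nu=l+n/2-1$, and $l$ is the degree of the spherical harmonic.

By Green's formula a scattering solution splits uniquely as $\Psi_0+\Psi_1+\Psi_2$. Here $\Psi_0$ is the regular incident wave, and $\Psi_1,\Psi_2$ are outgoing from $\Sigma$ and $R\Sigma$. Put
$$u=(\Psi_1,\ \zeta\Psi_2\circ R),\qquad v_0=(\Psi_0,\ \zeta\Psi_0\circ R),\qquad U=\begin{pmatrix}0&\zeta^{-1}\\ \zeta&0\end{pmatrix}.$$
Let $P_D,P_N$ be the orthogonal projections of $\mathbb C^2$ onto $(1,-1)$ and $(1,1)$. Then (1) says that $w=v_0+u+Uu\circ R$ satisfies
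$$P_Dw=0,\qquad P_N\partial_rw=0\quad\text{on }\Sigma.\tag{2}$$

For a wave $v$ regular on $|x|\le a$, let $\mathcal Sv$ be the outgoing wave for which $v+\mathcal Sv$ satisfies (2). The problem becomes
$$u=u^1+Mu,\qquad u^1=\mathcal Sv_0,\qquad Mu=\mathcal S(Uu\circ R).\tag{3}$$
The multiple scattering series is
$$u=\sum_{j\ge0}M^ju^1.\tag{4}$$
In partial waves, for $n=2,3$, this is the series of [1].

Outgoing waves are identified with their boundary values in $L^2(\Sigma;\mathbb C^2)$. On this space $M$ is smoothing, hence compact, and it depends holomorphically on $\omega$. Let $\rho$ be its spectral radius. If $\rho<1$, then (4) converges geometrically for every incident wave, with all derivatives on bounded parts of the exterior.

In the proofs we set $a=1$ and $k=\omega$. Two facts about a single mouth are needed.

**Bounds.** On harmonics of degree $l$, an outgoing wave satisfies $\partial_ru=N_lu$ on $\Sigma$, where
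$$N_l=kH_{\nu-1}(k)/H_\nu(k)-(l+n-2).$$
For $k>0$ and $\nu\ge\frac12$, Nicholson's formula [15] shows that $k|H_\nu(k)|^2$ is nonincreasing and that $|H_{\nu-1}|\le|H_\nu|$. Hence $\operatorname{Re}N_l\le-m/2$ and $|N_l|\le C(1+l+|k|)$.

Since $H_\nu$ has no zeros in the upper half plane, both bounds extend there by the maximum principle, applied to $N_l-ik$ and $N_l/(k+i(l+n))$. In the remaining case $n=2$, $l=0$, the upper bound still holds, and $|N_0|$ is bounded below when $|k|$ is. Thus
$$\|\mathcal Sv\|\le C\|v\|_{C^1(|x|\le1)},\qquad \|\partial_ru\|_{H^{-1}(\Sigma)}\le C(1+|k|)\|u\|.\tag{5}$$
For $n=2$ the first bound requires $|k|$ bounded below.

With $G$ the outgoing Green function,
$$u(x)=\int_\Sigma\big[u(y)\,\partial_{r_y}G(x-y)-G(x-y)\,\partial_ru(y)\big]\,dS_y.\tag{6}$$
Define the far field by $u(r\theta)\sim r^{-m/2}e^{ikr}u^\infty(\theta)$. By (5) and (6), for $|k|\ge1$ and bounded $\operatorname{Im}k$, each derivative of $u^\infty$ is bounded by a power of $|k|$ times $C\|u\|$.

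**Scattering amplitudes.** Let $f_D,f_N$ be the far fields produced by $e^{ik\alpha\cdot x}$ on the Dirichlet and Neumann unit spheres. We use the classical expansion for strictly convex obstacles [16]. As $k\to+\infty$,
$$e^{ik|\theta-\alpha|}f_{D,N}(\theta,\alpha)\sim\mp\tfrac12|\theta-\alpha|^{(3-n)/2}+\sum_{j\ge1}c_j^{D,N}(\theta,\alpha)k^{-j},\tag{7}$$
with smooth coefficients, uniformly on compact subsets of $\theta\ne\alpha$.

The left side is holomorphic in $k$. It and its angular derivatives are polynomially bounded in strips $0\le\operatorname{Im}k\le C$. The two-constants theorem on half discs therefore extends (7) to such strips, and interpolation between derivative norms extends it to all angular derivatives.

## III. Multiple scattering

Define $\lambda>1$ and $\mu<1$ by
$$\lambda+\lambda^{-1}=2(d/a-1),\qquad \mu=\lambda^{-m/2}.$$
For $a\ll d$ one has $\mu\approx(a/2d)^{m/2}$. For $n=3$ this is the ray defocusing factor $a/2d$ recalled in [1].

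For $0<\kappa<1$, define polynomials $p_j$ of degree $j$ by
$$\frac1{1-t(y)z}=\sum_{j\ge0}p_j(z)y^j,\qquad t(y)=\frac{\operatorname{artanh}(\kappa y)}{\operatorname{artanh}(\kappa^2)}.$$

**Theorem 1.** *Let $n\ge2$, $\omega>0$ and $\tau\in\mathbb R$.*

*(a) There is a constant $C_n$, depending only on $n$, such that $d\ge C_na$ implies $\rho<1$ for all $\omega$ and $\tau$. For these $d$,*
$$\rho\le C_n'(a/d)^{(n-1)/2}$$
*for all $\omega$ if $n\ge3$, and for $\omega a\ge1$ if $n=2$.*

*(b) For every $d_0>2a$, $\rho/\mu\to1$ as $\omega\to\infty$, uniformly in $\tau$ and in $d\ge d_0$. In particular, the exponent in (a) is sharp.*

*(c) Equation (3) is uniquely solvable for every $d>2a$. Given $d_0>2a$ and $\omega_0>0$, there is one $\kappa<1$ such that, for all $d\ge d_0$, $\omega\ge\omega_0$ and $\tau$, the solution is*
$$u=\sum_{j\ge0}\kappa^jp_j(M)u^1,\qquad\text{with}\quad \sup_j\|p_j(M)\|<\infty.$$

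### A. The case $\omega a\gg1$

Complex frequencies are included here for use in section IV. Fix $d_0>2$ and $\sigma_0\ge0$, and let
$$d\ge d_0,\qquad \operatorname{Re}k\ge1,\qquad 0\le\operatorname{Im}k\le\sigma_0/d.$$
Constants in this subsection and in the appendices are independent of $k,d,\tau$. Put
$$\Lambda=\|U\|^{-1}\operatorname{diag}(\zeta,\zeta^{-1}),\qquad \hat M=\big(\mu e^{ikL}\|U\|\big)^{-1}M.$$
Then $\|\Lambda\|=1$. For real $k$, both $U$ and $\Lambda$ are unitary.

**Proposition.** *There is $q_1<1$ such that, for each small $\epsilon>0$ and all $\operatorname{Re}k\ge K(\epsilon)$:*

*(i) every eigenvalue of $\hat M$ of modulus at least $q_1$ is within $\epsilon$ of an eigenvalue of $\Lambda$;*

*(ii) every eigenvalue of $\Lambda$ of modulus one is within $4\epsilon$ of an eigenvalue of $\hat M$.*

For real $k$ this gives Theorem 1(b). The proof has three steps.

**1. Reduction to an oscillatory integral.** For $|x|,|y|\le1$, the vector $X=Rx-y$ has length comparable to $d$. It makes an angle at most $\arcsin(2/d_0)$ with the positive $x_1$ axis. Choose a smooth cutoff $\chi$, supported in the open hemisphere $\theta_1>0$ and equal to one near all these directions. Then, with all derivatives,
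$$G(X)=\frac{i}{2k}\Big(\frac k{2\pi}\Big)^m\int\chi(\theta)e^{ik\theta\cdot X}d\theta+O\big((|k|d)^{-\infty}\big).$$
Indeed, without $\chi$ the integral is a Bessel function. Its two Hankel expansions come from the stationary points $\pm X/|X|$, and $\chi$ retains only the outgoing one.

Inserting this in (6) gives, in $C^1(|x|\le1)$,
$$u(Rx)=\Big(\frac{ik}{2\pi}\Big)^{m/2}\int\chi(\theta')u^\infty(\theta')e^{ikd\theta_1'}e^{ik\bar\theta'\cdot x}d\theta'+O\big((|k|d)^{-\infty}\big)\|u\|.\tag{8}$$
The incident directions $\bar\theta'$ point to the left, while only outgoing directions $\theta$ pointing to the right enter the next scattering. So (7) applies.

Use the transverse components $\xi,\eta\in\mathbb R^m$ of $\theta,\theta'$ as coordinates. Take a cutoff $\chi_1$ equal to one on $\operatorname{supp}\chi$ and supported in a ball $B=\{|\xi|<r_0\}$, $r_0<1$. The phase of one scattering is
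$$d\theta_1'-|\theta-\bar\theta'|=L-h(\xi,\eta)-Lh_0(\eta)+\theta_1'-\theta_1,$$
where
$$h=|\theta-\bar\theta'|-\theta_1-\theta_1',\qquad h_0=1-\theta_1'.$$

Appendix A shows that $h,h_0$ extend to smooth convex functions and that $\det h_{\xi\eta}\ne0$ on $B\times B$. It also constructs a function $\varphi$ and a map $g$ for which
$$V(\xi,\eta)=h(\xi,\eta)+Lh_0(\eta)+\varphi(\eta)-\varphi(\xi)$$
has the following properties. Scalars denote multiples of the identity matrix.

- **(V1)** $V\ge0$, with equality exactly when $\eta=g(\xi)$. Moreover $V_{\eta\eta}\ge L$, $g(0)=0$ and $V_{\eta\eta}(0,0)=\lambda/2$.
- **(V2)** $\varphi$ and $Lg$ are uniformly bounded, with all derivatives, on bounded sets.
- **(V3)** The iterates of $g$ satisfy $\|g^j\|_{C^1(B)}\le Cq_0^j$ for some $q_0<1$.

For an amplitude $A$, write
$$I[A]b(\xi)=\Big(\frac{ik}{2\pi}\Big)^{m/2}\int e^{-ikV(\xi,\eta)}A(\xi,\eta)b(\eta)\,d\eta.$$
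Below, $H^s$ and $C^1$ denote spaces of functions on $\mathbb R^m$ supported in $\overline B$, and $\|b\|_s=\sum_{j\le s}\|\nabla^jb\|_{L^2}$.

Define $\mathcal Bu=\chi_1e^{ik(\theta_1+\varphi)}u^\infty$. Define $\mathcal Ab$ by substituting $e^{-ik(\theta_1'+\varphi)}b$ for $u^\infty$ in the main term of (8), and then applying $(\mu e^{ikL}\|U\|)^{-1}\mathcal SU$. As maps between $L^2(\Sigma)$ and $H^s$, both have norms bounded by a power of $|k|d$.

By (5), (7) and (8),
$$\hat M=\mathcal{AB}+O\big((|k|d)^{-\infty}\big),\qquad T:=\mathcal{BA}=\mu^{-1}I[A].\tag{9}$$
The amplitude $A$ is supported in a fixed compact subset of $B\times B$. Since $(P_N-P_D)U=\operatorname{diag}(\zeta,\zeta^{-1})$, we have, with all derivatives,
$$A=A_0\Lambda+O(|k|^{-1}).$$
Here $A_0$ is a fixed scalar function with $A_0(0,0)=2^{-m/2}$.

**2. The limiting operator.** Apply stationary phase [17] with phase $V/L$ and large parameter $L\operatorname{Re}k$. The factor $e^{V\operatorname{Im}k}$ is placed in the amplitude. It has bounded derivatives and equals one at the critical point. For large $s$ this gives $T-T_\infty=O(|k|^{-1})$ from $H^s$ to $C^0$, where
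$$T_\infty=\Lambda\mathcal C,\qquad \mathcal Cb=W\cdot b\circ g,\qquad W(\xi)=\mu^{-1}\big[A_0(\det V_{\eta\eta})^{-1/2}\big](\xi,g(\xi)).$$
Since $\mu\asymp L^{-m/2}$, the weight $W$ has uniformly bounded derivatives. By (V1), $W(0)=1$.

By (V3), the products $\prod_{i<j}W\circ g^i$ converge in $C^1$, at rate $q_0^j$, to a function $W_\infty$ with $W_\infty(0)=1$. Hence
$$\|\mathcal C^j-\Pi\|_{C^1\to C^1}\le Cq_0^j,\qquad \Pi b=W_\infty\,b(0).$$
Fix $q_1$ with $\max(q_0,\frac12)<q_1<1$. On the set
$$Z=\{z:\ |z|\ge q_1,\ \operatorname{dist}(z,\operatorname{spec}\Lambda)\ge\epsilon\},$$
the resolvent
$$(z-T_\infty)^{-1}=(z-\Lambda)^{-1}\Pi+\sum_{j\ge0}z^{-j-1}\Lambda^j(\mathcal C^j-\Pi)\tag{10}$$
is uniformly bounded on $C^1$.

**3. Comparison of the spectra.** Appendix B shows that, for each large $s$, the operator $T$ is uniformly bounded on $H^s$, and there is $N\ge1$ with
$$\|T^Nb\|_s\le4^{-N}\|b\|_s+C\|b\|_{s-1}.\tag{11}$$
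In particular $T-T_\infty$ is bounded from $H^s$ to $C^2$. By interpolation it is $O(|k|^{-1/2})$ from $H^s$ to $C^1$.

Let $z\in Z$ and $(z-T)b=f$. Then
$$b=z^{-N}T^Nb+\sum_{j<N}z^{-j-1}T^jf.$$
Inequality (11) and interpolation give
$$\|b\|_s\le C\|b\|_{C^1}+C\|f\|_s,$$
while (10) gives
$$\|b\|_{C^1}\le C\|f\|_s+C|k|^{-1/2}\|b\|_s.$$
Thus $\|b\|_s\le C\|f\|_s$ for large $|k|$. As $T$ is compact, $(z-T)^{-1}$ exists and is uniformly bounded on $H^s$. By the resolvent identity it differs from (10) by $O(|k|^{-1/2})$, as a map from $H^s$ to $C^1$.

It follows that
$$(z-\mathcal{AB})^{-1}=z^{-1}\big(1+\mathcal A(z-T)^{-1}\mathcal B\big)$$
is bounded by a power of $|k|d$. By (9), $(z-\hat M)^{-1}$ exists on $Z$ and differs from it by $O((|k|d)^{-\infty})$. This proves (i).

For (ii), one of the circles of radius $2\epsilon$ and $4\epsilon$ about the given eigenvalue lies in $Z$. Integrate the resolvents around it. Apply the resulting Riesz projections to a fixed smooth $b$ whose value at the origin is the corresponding unit eigenvector of $\Lambda$. By (10), the projection of $T_\infty$ preserves this value, so the projection of $T$ is nonzero for large $|k|$.

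Hence $T$, and therefore $\mathcal{AB}$, has an eigenvalue inside the circle. The Riesz projections of $\mathcal{AB}$ and $\hat M$ differ by $o(1)$ in norm, so $\hat M$ has one too. ∎

### B. The case $a\ll d$

By part (b) there is $K\ge1$ such that $\rho\le2\mu\le Cd^{-m/2}$ for $k\ge K$ and all $d\ge3$. To prove (a), it remains to treat $0<k\le K$. Constants may now depend on $K$.

For $|x|\ge1$, the Green function satisfies
$$|\nabla^jG(x)|\le C_j|x|^{2-n-j}(1+k|x|)^{j+(n-3)/2}\le C_j'|x|^{-m/2},\tag{12}$$
except when $n=2$ and $j=0$. In that case $|G|\le C(k|x|)^{-1/2}$. So (5) and (6) give
$$\|M\|\le Cd^{-m/2}.\tag{13}$$
This holds for all $k\le K$ if $n\ge3$, and for $k$ bounded below if $n=2$.

In 2+1 dimensions the monopole decays slowly as $k\to0$, and a separate argument is needed. Suppose $Mu=zu$ with $|z|\ge1$. Write $u=cH_0(kr)+u^\perp$, where $c\in\mathbb C^2$ and $u^\perp$ has mean zero on $\Sigma$. Put
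$$\beta_1=|P_Dc|,\qquad \beta_2=k^{-1}|P_Nc|+\|u^\perp\|,\qquad \varepsilon=d^{-1/2}.$$
In (6) for $u^\perp$, one may replace $G(x-y)$ by $G(x-y)-G(x)$, so only derivatives of $G$ enter. By (12), the wave $v=Uu\circ R$ satisfies
$$|v(0)|\le\beta_1|H_0(kd)|+C\varepsilon\beta_2,\qquad \sup_{|x|\le1}\big(|\nabla v|+k|v|\big)\le C\varepsilon(\beta_1+\beta_2).$$

The equation $zu=\mathcal Sv$ gives $\|u^\perp\|\le C\sup|\nabla v|$, together with
$$zP_Dc=-\frac{J_0(k)}{H_0(k)}P_Dv(0),\qquad zP_Nc=-\frac{J_1(k)}{H_1(k)}P_Nv(0).$$
Since $|J_1/H_1|\le Ck^2$, we get $\beta_2\le C\varepsilon(\beta_1+\beta_2)$. For large $d$ this gives $\beta_2\le C\varepsilon\beta_1$. Since $|J_0|\le1$, the first equation then gives
$$\beta_1\big(|H_0(k)|-|H_0(kd)|\big)\le Cd^{-1}\beta_1.$$

The function $|H_0|$ is strictly decreasing [15], and $|H_0(k)|-|H_0(2k)|\to(2/\pi)\log2$ as $k\to0$. The bracket therefore has a positive lower bound on $(0,K]$, independent of $d\ge2$. For large $d$ this forces $\beta_1=\beta_2=0$. Hence $\rho<1$, and (a) is proved. ∎

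### C. Arbitrary $d>2a$

We first show that $1-tM$ is invertible for $k>0$ and $-1\le t\le1$. Suppose $u=tMu$. Put $v=Uu\circ R$, and define the flux
$$\mathcal F(w)=\operatorname{Im}\int_\Sigma\bar w\cdot\partial_rw\,dS.$$
The wave $u+tv$ satisfies (2), so its flux vanishes. The flux of $v$ vanishes because $v$ is regular inside $\Sigma$. Hence
$$0=\mathcal F(u+tv)=\tfrac{1+t}2\,\mathcal F(u+v)+\tfrac{1-t}2\,\mathcal F(u-v).$$

Now $(u\pm v)\circ R=\pm U(u\pm v)$, and $U$ is unitary. So $2\mathcal F(u\pm v)$ is the total flux of the outgoing wave $u\pm v$ to infinity. By Rellich's lemma it is positive unless that wave vanishes. Therefore $u=v$ or $u=-v$ outside the mouths. Then $u$ extends to an entire outgoing wave, so $u=0$. Compactness of $M$ gives invertibility.

Next let $d\ge d_0$ and $k\ge\omega_0$. By (b) and (13), $\rho\le\rho_0<1$ outside a compact set of parameters $(k,d,\zeta)$. On that compact set $M$ is norm continuous. Thus $1-tM$ is invertible on one complex neighborhood of $[-1,1]$, for all the parameters.

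We finish by a standard conformal re-expansion [18]. For $|y|\le1$,
$$|\operatorname{Im}t(y)|\le\frac{\pi}{4\operatorname{artanh}\kappa^2},\qquad |\operatorname{Re}t(y)|\le\frac{\operatorname{artanh}\kappa}{\operatorname{artanh}\kappa^2}.$$
These bounds tend to $0$ and $1$ as $\kappa\to1$. So for $\kappa$ near one, $(1-t(y)M)^{-1}$ is holomorphic on the closed unit disc, and its Taylor coefficients $p_j(M)$ are bounded. Setting $y=\kappa$, where $t=1$, proves (c). ∎

## IV. Closed timelike curves

### A. Static wormholes

Flatness is not needed in this subsection. Let $Y$ be a connected $n$-manifold without boundary, with a Lipschitz Riemannian metric $\gamma$ and a positive Lipschitz function $\Omega$. Assume that, outside a compact set, $Y$ is the exterior of a Euclidean ball and $\Omega=1$. Let the throat $\Sigma_0$ be a smooth, compact, connected, two-sided hypersurface that does not separate $Y$.

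Cut $Y$ along $\Sigma_0$ and glue infinitely many copies, called sheets, in a chain. This gives a covering $\tilde Y$ with a shift $S$ from each sheet to the next. The *static wormhole* of lag $\tau$ is
$$\big(\mathbb R\times\tilde Y,\ \Omega^2(-dt^2+\gamma)\big)\Big/\ (t,x)\sim(t-\tau,Sx).$$
Replacing $S$ by its inverse if necessary, we take $\tau\ge0$.

This class contains the static spacetimes of [3]. It also contains the flat wormhole, whose spatial metric near the throat is $dy^2+(a+|y|)^2d\theta^2$.

Lifting curves to the covering shows that a CTC exists exactly when
$$\operatorname{dist}_\gamma(x,S^jx)<j\tau\quad\text{for some }x\text{ and some }j\ge1.\tag{14}$$
For the flat wormhole this means $|\tau|>L$.

A *growing mode* is a nonzero wave $e^{\sigma t}\psi$ with $\operatorname{Re}\sigma>0$ and $\psi\in H^1$ on a sheet. Thus $\psi$ satisfies, in the weak sense,
$$\Omega^{-m}\operatorname{div}(\Omega^m\nabla\psi)=\sigma^2\psi,\tag{15}$$
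together with $\psi\circ S=e^{\sigma\tau}\psi$. Gradients refer to $\gamma$, and integrals are over $Y$ with measure $\Omega^m\,d\mathrm{vol}_\gamma$.

**Theorem 2.** *A static wormhole has a growing mode if and only if it contains a CTC. In that case there is a mode with $\sigma>0$ and $\psi>0$, and $\psi\le Cr^{-m/2}e^{-\sigma r}$ near infinity on each sheet.*

**Proof when there is no CTC.** Fix $x_0$ and define
$$f(x)=\inf_{j\in\mathbb Z}\big[\operatorname{dist}(x,S^jx_0)+j\tau\big].$$
Since (14) fails, $f$ is finite. It satisfies $|\nabla f|\le1$ and $f\circ S=f+\tau$. It is bounded below on each sheet, because every path from far out on that sheet to a point $S^jx_0$ meets a fixed compact set.

Given a growing mode, $\phi=e^{-\sigma f}\psi$ belongs to $H^1(Y)$. Testing (15) against $e^{-\sigma f}\bar\phi$ gives
$$\int|\nabla\phi|^2+\sigma\int\nabla f\cdot(\phi\nabla\bar\phi-\bar\phi\nabla\phi)+\sigma^2\int(1-|\nabla f|^2)|\phi|^2=0.$$
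The middle integral is imaginary. Divide by $\sigma$ and take real parts. Both remaining terms are nonnegative, so $\nabla\phi=0$. Since $Y$ has infinite volume, $\phi=0$.

**Proof when there is a CTC.** We use the Dirichlet theory, maximum principle, Harnack inequality and interior $C^{1,\alpha}$ estimates for divergence form equations [19].

*1. Positive solutions.* Let $\sigma>0$ and $\beta\ge0$. Let $D$ be the union of the two sheets adjacent to $\Sigma_0$. For $b\in C(\Sigma_0)$, take the bounded solution $\psi$ of (15) in $D$ with values $e^{\pm\beta}b\circ S^{\mp1}$ on $S^{\pm1}\Sigma_0$. Comparison with the decaying radial solution gives $\psi=O(r^{-m/2}e^{-\sigma r})$.

Set $Pb=\psi|_{\Sigma_0}$. The operator $P$ is positive and compact, and the maximum principle makes it norm continuous in $(\sigma,\beta)$. Its spectral radius $\varrho(\sigma,\beta)$ is therefore continuous. The strong maximum principle, applied with $b=1$, gives
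$$\varrho(\sigma,0)<1,\qquad \varrho(\sigma,\beta)\ge c_\sigma e^\beta,\quad c_\sigma>0.\tag{16}$$

Suppose $\varrho(\sigma,\beta)=1$. The Krein–Rutman theorem gives a nonzero $b\ge0$ with $Pb=b$. The boundary values of $\psi$ on the two sheets then differ by the factor $e^\beta$, and by uniqueness so do the solutions. Hence $\psi$ extends to a positive solution on $\tilde Y$ with
$$\psi\circ S=e^\beta\psi.\tag{17}$$
It remains to find $\sigma$ with $\varrho(\sigma,\sigma\tau)=1$.

*2. Small $\sigma$.* Suppose $\varrho(\sigma,\sigma\tau)\ge1$ along a sequence $\sigma\to0$. By (16) there are solutions (17) with $\beta\le\sigma\tau$. Choose a smooth $f_0$ with $f_0\circ S=f_0+1$ and with gradient compactly supported on $Y$. For $\phi=e^{-\beta f_0}\psi$, testing against $e^{-\beta f_0}\phi$ gives
$$\int|\nabla\phi|^2+\sigma^2\int\phi^2=\beta^2\int|\nabla f_0|^2\phi^2.$$
Normalize the last integral to one. Then $\|\nabla\phi\|\to0$ and $\|\phi\|\le\tau$. A subsequence converges locally in $L^2$ to a nonzero constant that is square integrable on $Y$, which is impossible. So $\varrho(\sigma,\sigma\tau)<1$ for small $\sigma$.

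*3. Large $\sigma$.* Positive solutions on $\tilde Y$ satisfy, uniformly on compact sets,
$$|\nabla\log\psi|\le(1+o(1))\sigma,\qquad\sigma\to\infty.\tag{18}$$
Otherwise, rescale lengths by $\sigma$ about points where this fails, and normalize $\psi$ to one there. The Harnack and interior estimates give a $C^1_{\rm loc}$ limit $\psi_*>0$ on $\mathbb R^n$. In suitable coordinates,
$$\Delta\psi_*=\psi_*,\qquad \psi_*(0)=1,\qquad \partial_1\psi_*(0)>1.$$
The harmonics of degrees zero and one of an entire solution are determined by its value and gradient at the origin. Comparing with the solution $e^{x_1}$ gives
$$\partial_1\psi_*(0)\int\theta_1e^{r\theta_1}d\theta=\int\theta_1\psi_*(r\theta)\,d\theta\le\int\psi_*(r\theta)\,d\theta=\int e^{r\theta_1}d\theta.$$
Letting $r\to\infty$ yields $\partial_1\psi_*(0)\le1$, a contradiction. This proves (18).

If $\varrho(\sigma,\sigma\tau)\le1$, then (16) gives a solution (17) with $\beta\ge\sigma\tau$. By (14) there is a fixed path from $x$ to $S^jx$ of length $\ell<j\tau$. Integrating (18) along it gives
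$$j\sigma\tau\le j\beta\le(1+o(1))\sigma\ell,$$
which is false for large $\sigma$. So $\varrho(\sigma,\sigma\tau)>1$ for large $\sigma$, and the intermediate value theorem completes the proof. ∎

The mode $\Phi=e^{\sigma t}\psi$ has finite energy on every constant time slice of a sheet, and this energy tends to zero as $t\to-\infty$. Since $r^{m/2}\Phi\le Ce^{\sigma(t-r)}$, its data at past null infinity vanish. Thus **on every static wormhole with a CTC, finite energy solutions are not determined by their data at past null infinity.**

### B. Growing modes of the flat wormhole

**Theorem 3.** *If $|\tau|>L$, the flat wormhole has infinitely many growing modes $e^{-i\omega_jt}\Psi^{(j)}$, with*
$$\omega_j=\frac{2\pi j+i\log(1/\mu)}{|\tau|-L}+o(1),\qquad j\to+\infty.$$

**Proof.** Put $z_0(k)=\mu e^{-ik(|\tau|-L)}$. The displayed leading terms $k_j$ are simple zeros of $1-z_0$. Consider the discs $|k-k_j|\le\epsilon'$, for a small fixed $\epsilon'$.

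On these discs $\operatorname{Im}k$ is bounded above and bounded away from zero. One eigenvalue of $\Lambda$ has modulus one, and the other has modulus at most a constant less than one.

Apply the Proposition with $\epsilon\ll\epsilon'$. For large $j$, the operator $M(k)$ has a nonempty group of eigenvalues $z_i(k)$ with $|z_i/z_0-1|<\epsilon$, separated from the rest of the spectrum. Their number, counted with multiplicity, is constant on the disc, and $\prod_i(1-z_i(k))$ is holomorphic there.

On the boundary of the disc, each ratio $(1-z_i)/(1-z_0)$ is within $\frac12$ of one. So the product has positive winding number and vanishes somewhere inside. At that frequency $u=Mu$ has a nonzero solution. The wave $\Psi_1+\Psi_2$ is nonzero by uniqueness of the splitting, and it decays exponentially in space. Since $\epsilon'$ is arbitrary, the theorem follows. ∎

## V. Concluding Remarks

The series of [1] represents the solution at every real frequency and lag once $d\ge C_na$, in every dimension. At $\tau=0$ the operator $M$ splits into Dirichlet and Neumann parts. The same frequency independent criterion therefore holds for the classical series of two equal sound-soft or sound-hard spheres.

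The constant $C_n$ has not been computed. Whether the unmodified series (4) converges at every frequency when $2a<d<C_na$ remains open. In that range Theorem 1 gives convergence at high frequency and a convergent rearrangement at the other frequencies.

At a fixed real frequency the lag is only a phase, as observed in [1]. The inference that CTCs have little effect does not survive at complex frequency. Growing modes exist exactly when $|\tau|>d-2a$, and none exists at equality, although a closed null geodesic is then present. The rate in Theorem 3 has a simple interpretation. Each passage through the throat sends a signal back in time by $|\tau|-L$ and weakens it by $\mu$, and decay toward the past is growth toward the future.

Theorem 2 is consistent with the uniqueness theorem of [3], which assumes decay in time. It shows that any stronger theorem of the kind anticipated in [3,4] must retain a restriction on growth toward the future.

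## Appendix A: Calculation of $\varphi$ and $g$

**Convexity.** Extend $h_0(\eta)=1-\sqrt{1-|\eta|^2}$ from $B$ to a smooth radial function with Hessian at least one. On $B\times B$,
$$h=\sqrt{\vartheta^2+|\xi-\eta|^2}-\vartheta,\qquad \vartheta=2-h_0(\xi)-h_0(\eta).$$
To extend $h$, smooth the Euclidean norm in this formula in a small neighborhood of zero, keeping it radial, convex and 1-Lipschitz.

The resulting expression is convex in $(\vartheta,\xi-\eta)$ and nonincreasing in $\vartheta$. Since $\vartheta$ is concave, $h$ is convex in $(\xi,\eta)$. Its Taylor series at the origin starts with $|\xi-\eta|^2/4$, so $h\ge0$.

**Nondegeneracy.** Let $\alpha=\bar\theta'$ and $e=(\theta-\alpha)/|\theta-\alpha|$. On tangent vectors $X\perp\theta$ and $X'\perp\alpha$, the mixed Hessian of $|\theta-\alpha|$ is
$$-\frac{X\cdot X'-(X\cdot e)(X'\cdot e)}{|\theta-\alpha|}.$$
Both tangent spaces project isomorphically onto $e^\perp$, because $\theta\cdot e=-\alpha\cdot e\ne0$. Hence $\det h_{\xi\eta}\ne0$ on $B\times B$.

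**Construction.** Let $\delta=1/L$. For $\xi_0=\xi$ and $(\xi_j)_{j\ge1}\in\ell^2$, consider
$$J=\sum_{j\ge1}\big[h_0(\xi_j)+\delta h(\xi_{j-1},\xi_j)\big].$$
This is smooth, with Hessian in the $\ell^2$ variables at least one. It has a unique minimizer. By the implicit function theorem the minimizer is smooth in $(\xi,\delta)$ up to $\delta=0$, where it vanishes.

Set $g(\xi)=\xi_1$ and $\varphi(\xi)=L\min J$. The function $\varphi$ is convex. Tails of minimizers are minimizers, so $\xi_j=g^j(\xi)$ and
$$\varphi(\xi)=\min_\eta\big[h(\xi,\eta)+Lh_0(\eta)+\varphi(\eta)\big],\qquad \nabla\varphi(\xi)=h_\xi(\xi,g(\xi)).$$
Since $\delta$ ranges over a bounded interval and $\varphi(0)=0$, this gives (V2). It also gives all of (V1) except the value of $V_{\eta\eta}(0,0)$.

By rotational symmetry, $\varphi''(0)=p\ge0$ and $V_{\eta\eta}(0,0)=H=\frac12+L+p$ are scalars. The quadratic part of the minimum formula gives
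$$g'(0)=\frac1{2H},\qquad p=\frac12-\frac1{4H}.$$
Thus $2H+1/(2H)=2(L+1)$ with $2H>1$. So $2H=\lambda$ and $g'(0)=1/\lambda$.

By (V2), $\|g'(\xi)\|\le\lambda^{-1}(1+C|\xi|)\le\lambda^{-1/2}$ on a ball about the origin whose radius is independent of $d$. Comparison with the zero sequence gives
$$\sum_{j\ge1}|g^j(\xi)|^2\le2\delta h(\xi,0)\le C\qquad(\xi\in B).$$
Every orbit from $B$ therefore stays bounded and enters that ball after a bounded number of steps. This proves (V3), with $q_0=\lambda(d_0)^{-1/2}$.

## Appendix B: Estimate of $T^N$

**Basic bounds.** For amplitudes $A'$ supported in a fixed compact subset of $B\times B$, there is an integer $p$ such that
$$\|I[A']\|_{L^2\to L^2}\le C\|A'\|_{C^p},\qquad \|I[A']b\|_{C^0}\le C\mu\|A'\|_{C^p}\|b\|_{C^p}.\tag{B1}$$
The first bound is Hörmander's theorem for phases with nondegenerate mixed Hessian [17], applied to $h$. The other terms of $V$ contribute bounded multiplication operators. The second bound is stationary phase, as in section III A.

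**Derivatives.** Both gradients of $V$ vanish on $\eta=g(\xi)$. Taylor's formula gives
$$\nabla_\xi V=-Q\nabla_\eta V,\qquad Q=-\langle h_{\xi\eta}\rangle\langle V_{\eta\eta}\rangle^{-1},$$
where the brackets denote averages over the segment from $g(\xi)$ to $\eta$. By (V1) and (V2), $Q=O(1/L)$ with all derivatives, and $Q(0,0)=1/\lambda$.

Integration by parts yields an exact identity in which no factor of $k$ is produced:
$$\partial_iI[A']b=\sum_jI[Q_{ij}A']\partial_jb+I\Big[\partial_{\xi_i}A'+\sum_j\partial_{\eta_j}(Q_{ij}A')\Big]b.$$
If $A'$ has uniformly bounded derivatives, iteration gives
$$\nabla^sI[A']b=I[Q^{\otimes s}A']\nabla^sb+\sum_{i<s}I[A_{si}]\nabla^ib,$$
with $A_{si}=O(L^{-i})$ in all derivatives.

Use the first bound in (B1) when $i\ge m/2$, so that $L^{-i}\le C\mu$. Use the second when $i<m/2$. For all large $s$, it follows that $\mu^{-1}I[A']$ is uniformly bounded on $H^s$ and $H^{s-1}$, and
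$$\|\mu^{-1}I[A']b\|_s\le\mu^{-1}\|I[Q^{\otimes s}A']\|_{L^2\to L^2}\|b\|_s+C_s\|b\|_{s-1}.\tag{B2}$$

**Directions near the axis.** Multiply $Q-Q(0,0)$ by a cutoff at scale $r$ that equals one on $|\xi|,|\eta|\le r$. By scaling, the Fourier transform of the product has $L^1$ norm $O(r/L)$. On this set $Q$ is therefore a superposition of exponentials $e^{i(x\cdot\xi+y\cdot\eta)}$, with matrix coefficients of total norm at most
$$\lambda^{-1}(1+Cr)\le\lambda^{-1/2},$$
for a small $r$ independent of $d$. For $Q^{\otimes s}$ the total norm is at most $\lambda^{-s/2}$. Multiplying a kernel by one such exponential does not change its $L^2$ operator norm.

Choose smooth real functions with $\psi_0^2+\psi_1^2=1$, where $\psi_0$ is supported in $|\xi|\le r$ and $\psi_1$ in $|\xi|\ge r/2$. For $\psi_0T\psi_0$, the leading coefficient in (B2) is at most $C\lambda^{(m-s)/2}$, with $C$ independent of $s$. Fix $s$ so large that this is at most $1/16$ for all $d\ge d_0$.

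**Long products.** Expand
$$T^N=\sum_{i_1,\dots,i_{N-1}\in\{0,1\}}(T\psi_{i_1})(\psi_{i_1}T\psi_{i_2})\cdots(\psi_{i_{N-1}}T).$$
The kernel of each term is an integral over $\Xi=(\xi_1,\dots,\xi_{N-1})$. Apart from endpoint terms, its phase is $-kLJ_N$, where
$$J_N=\sum_{j=1}^{N-1}h_0(\xi_j)+L^{-1}\sum_{j=1}^Nh(\xi_{j-1},\xi_j).$$
Convexity gives
$$\Xi\cdot\nabla J_N(\Xi)\ge J_N(\Xi)-J_N(0)\ge\tfrac12|\Xi|^2-C,$$
with $C$ independent of $N$.

So there is $N_0$, independent of $N$, such that $\nabla J_N$ is bounded away from zero in every term with more than $N_0$ indices equal to one. For fixed $N$, integration by parts makes those kernels $O((|k|d)^{-\infty})$ with all derivatives. They contribute at most $C\|b\|_{s-1}$ to $\|T^Nb\|_s$.

In each remaining term, all but at most $2N_0+2$ factors are $\psi_0T\psi_0$. Composing the estimates (B2) and summing over at most $2^N$ terms gives
$$\|T^Nb\|_s\le(16C_s)^{2N_0+2}\,8^{-N}\|b\|_s+C_{s,N}\|b\|_{s-1}.$$
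For large $N$ this is (11).
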